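\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}{\overline{N}}
\newcommand{\nm}{\overline{m}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lev}{lev}

\begin{document}
\title{The densest dicritical digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A digraph is $k$-dicritical if it is minimal with the property that its vertex set cannot be split into $k-1$ acyclic sets. Havet, H\"orsch, and Picasarri-Arrieta proved that only finitely many $3$-dicritical digraphs are semi-complete. We prove that a $3$-dicritical digraph on $n$ vertices has at most $\binom n2-\Omega(n\log n)$ arcs, which confirms one of their conjectures. The order $n\log n$ is best possible, even for oriented graphs, and this disproves a conjecture of Hoshino and Kawarabayashi for every $k\geq3$. We also construct infinitely many $k$-dicritical tournaments for every sufficiently large $k$. This answers a question of Aboulker and disproves a second conjecture of Havet, H\"orsch, and Picasarri-Arrieta.
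\end{abstract}

\section{Introduction}

This article studies how close a large dicritical digraph can come to being a tournament. We fix the terminology, review the earlier work, and then state our results.

\subsection{Definitions}

Digraphs are finite and have no loops or parallel arcs. We write $m(D)$ for the number of arcs of $D$ and $\nm(D)$ for its number of pairs of non-adjacent vertices. The set of vertices distinct from and non-adjacent to $u$ is $\nn(u)$. We write $u\to v$ if $uv$ is an arc, and $X\Ra Y$ if $x\to y$ for all $x\in X$ and $y\in Y$. Logarithms are in base $2$, and $[k]=\{1,\dots,k\}$.

A \emph{digon} is a directed cycle of length $2$, and a \emph{triangle} is always a directed cycle of length $3$. A digraph $D$ is an \emph{oriented graph} if it has no digon, \emph{semi-complete} if $\nm(D)=0$, and a \emph{tournament} if it is both. In a transitive tournament, $u<v$ means $u\to v$. The digraph $\Delta(A,B,C)$ is the disjoint union of $A$, $B$, $C$ together with the arcs $A\Ra B\Ra C\Ra A$.

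A set of vertices is \emph{acyclic} if it induces no directed cycle. A \emph{$k$-dicolouring} is a colouring of the vertices with $k$ colours in which every colour class is acyclic. A digraph is \emph{$k$-dicritical} if it has no $(k-1)$-dicolouring while each of its proper subdigraphs has one.

\subsection{Context}

Dicolourings were introduced by Neumann-Lara~\cite{NL}. For every $k\geq3$, Hoshino and Kawarabayashi~\cite{HK} constructed arbitrarily large $k$-dicritical oriented graphs with at least $c_kn^2$ arcs, where $n$ is the order and $c_k<\frac12$ is an explicit constant. They conjectured that their constant is optimal (see also~\cite{HHP}).

\begin{conjecture}[Hoshino and Kawarabayashi~\cite{HK}]\label{conj:HK}
Every $k$-dicritical oriented graph of large order $n$ has at most $(c_k+o(1))n^2$ arcs.
\end{conjecture}

This would leave only finitely many $k$-dicritical tournaments for each $k$, and Aboulker asked whether that consequence is true (see~\cite{HHP}). It matters here that arcs may be deleted: for vertex deletion alone, infinite families of critical tournaments have long been known~\cite{NLU}.

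Havet, H\"orsch, and Picasarri-Arrieta~\cite{HHP} settled the case $k=3$. They proved that there are finitely many $3$-dicritical semi-complete digraphs, and showed with a computer that there are eight. For general $3$-dicritical digraphs, they obtained $m(D)\leq\binom n2+\frac23n$, with two exceptions. To our knowledge this is the best bound so far. They proposed two extensions of their finiteness theorem.

\begin{conjecture}[\cite{HHP}]\label{conj:dense}
Only finitely many $3$-dicritical digraphs have at least as many arcs as a tournament of the same order.
\end{conjecture}

\begin{conjecture}[\cite{HHP}]\label{conj:finite}
For each $k\geq4$, only finitely many semi-complete digraphs are $k$-dicritical.
\end{conjecture}

\subsection{Our results}

Our first theorem proves Conjecture~\ref{conj:dense} in a stronger form, and so it contains the finiteness theorem of~\cite{HHP}.

\begin{theorem}\label{thm:upper}
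Every $3$-dicritical digraph $D$ of sufficiently large order $n$ satisfies $m(D)\leq\binom n2-\frac1{100}\,n\log n$.
\end{theorem}

This is optimal up to the constant $\frac1{100}$, by the next theorem, which also disproves Conjecture~\ref{conj:HK} for every $k\geq3$.

\begin{theorem}\label{thm:lower}
For every $k\geq3$, there is a constant $C$ such that, for infinitely many $n$, some $k$-dicritical oriented graph of order $n$ has at least $\binom n2-Cn\log n$ arcs.
\end{theorem}

When $k$ is large, no arc needs to be missing at all. Hence Conjecture~\ref{conj:finite} is false, and Aboulker's question has a negative answer.

\begin{theorem}\label{thm:infinite}
For every $k\geq10^{44}$, there are infinitely many $k$-dicritical tournaments.
\end{theorem}

We have not optimized the constant $10^{44}$, and our proof does not decide small cases such as $k=4$. None of the proofs uses a computer.

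Section~\ref{sec:lemmas} collects some tools. Theorems~\ref{thm:upper}, \ref{thm:lower}, and~\ref{thm:infinite} are proved in Sections~\ref{sec:upper}, \ref{sec:lower}, and~\ref{sec:infinite}, which are independent of one another. Section~\ref{sec:conc} describes what remains open.

\section{Useful lemmas}\label{sec:lemmas}

Let $uv$ be an arc of $D$. Following~\cite{HHP}, a \emph{$uv$-colouring} is a $2$-dicolouring of $D\setminus uv$ in which $u$ and $v$ have colour $1$ and no directed path of $D\setminus uv$ from $u$ to $v$ is monochromatic. In particular, every $y$ with $u\to y\to v$ has colour $2$. The digraph $O_5$ consists of an arc $uv$ and a triangle $C$ with $u\Ra C\Ra v$.

\begin{lemma}[Havet, H\"orsch, and Picasarri-Arrieta~\cite{HHP}]\label{lem:HHP}
Let $D$ be $3$-dicritical. Then $D$ has a $uv$-colouring for every arc $uv$, and it does not contain $O_5$. Moreover, the digons of $D$ form a forest, unless $D$ is an odd cycle of digons.
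\end{lemma}

As observed in~\cite{HHP}, the absence of $O_5$ has the following consequence in a $3$-dicritical digraph.
\begin{itemize}
\item[$(*)$] If $v_1<v_2<v_3<v_4$ form a transitive tournament, then no further vertex $x$ satisfies both $v_1\to x\to v_2$ and $v_3\to x\to v_4$.
\end{itemize}

A \emph{list system} with $K$ colours on $D$ is a sequence $\mathcal L=(L_1,\dots,L_K)$ of subsets of $V(D)$. Colour $i$ is \emph{free} if $L_i=V(D)$, and \emph{restricted} otherwise. An \emph{$\mathcal L$-dicolouring} is a $K$-dicolouring that uses each colour $i$ only on $L_i$. We call $D$ \emph{$\mathcal L$-critical} if it has no $\mathcal L$-dicolouring while each of its proper subdigraphs has one. When all colours are free, this says that $D$ is $(K+1)$-dicritical.

The next lemma is a list version of a standard construction, of which the rotative digraphs of~\cite{HHP} are examples.

\begin{lemma}\label{lem:cone}
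Let $D$ be $\mathcal L$-critical, where $\mathcal L$ has $K$ colours. Let $B$ be a $(K+1)$-dicritical tournament, let $\rho$ be a new vertex, and let $W=\Delta(\rho,D,B)$. Define $\mathcal L'$ on $W$ by keeping the free colours free, adding $V(B)$ to the list of each restricted colour, and adding a free colour $K+1$. Then $W$ is $\mathcal L'$-critical.
\end{lemma}
\begin{proof}
In an $\mathcal L'$-dicolouring of $W$, the colour of $\rho$ is free, so we may assume that it is $K+1$. This colour appears on $B$, and hence not on $D$. Thus $D$ is $\mathcal L$-dicoloured, a contradiction.

It remains to dicolour $W\setminus e$ for each arc $e$. Take $x\in V(D)$ and $y\in V(B)$. If $e$ lies in $D$, then $\mathcal L$-dicolour $D\setminus e$, use all colours on $B$, and give $K+1$ to $\rho$. If $e$ lies in $B$, then $\mathcal L$-dicolour $D-x$, use $[K]$ on $B\setminus e$, and give $K+1$ to $\rho$ and $x$. Otherwise, we can choose $x,y$ so that $e$ lies in the triangle $\rho xy$. Give $K+1$ to this triangle, $\mathcal L$-dicolour $D-x$, and use $[K]$ on $B-y$.
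\end{proof}

Starting from a single vertex and using only free colours, we see that $k$-dicritical tournaments exist for every $k\geq1$. We also obtain the following.

\begin{corollary}\label{cor:lift}
Let $k\leq k'$. Every $k$-dicritical oriented graph $D$ is contained in a $k'$-dicritical oriented graph $D'$ with $\nm(D')=\nm(D)$, where the number of added vertices depends only on $k$ and $k'$.
\end{corollary}

We finally use Ramsey's theorem, and Tur\'an's theorem in the following form: a graph with $t$ vertices and at most $e$ edges has an independent set of size at least $t^2/(t+2e)$.

\section{Maximum number of arcs in 3-dicritical digraphs}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. Throughout, $D$ is a $3$-dicritical digraph of order $n$.

Let $S$ induce a transitive tournament in $D$. A \emph{kite on $S$} is a tuple $(p,q,x,w)$ such that $p,w\in S$, $p<w$, $p\to q\to x\to p$, and $q\to w$. Its four vertices are necessarily distinct. We show that kites are rare, and then that they are unavoidable when few arcs are missing.

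The first lemma is implicit in the finiteness proof of~\cite{HHP}, whose case analysis we reproduce in short form.

\begin{lemma}\label{lem:row}
There is an absolute constant $r_0\geq4$ such that no semi-complete subdigraph of $D$ contains $r_0$ disjoint triangles $C_i=a_ib_ic_i$ for which each term of $a_1,b_1,a_2,b_2,\dots$ dominates all later terms.
\end{lemma}
\begin{proof}
Suppose otherwise, and pass to a subtournament containing the arcs mentioned. By Ramsey's theorem, we may keep four triangles $C_1,\dots,C_4$ such that the arcs between $C_i$ and $C_j$ follow the same pattern for all $i<j$.

If $c_1$ dominated exactly one of $a_2,b_2$, then its arcs to $a_2,b_2,\dots,a_4,b_4$ would alternate in direction, contrary to $(*)$. So either every $c_i$ dominates all later $a_j,b_j$, or every $c_i$ is dominated by all of them. The same holds for the earlier $a_j,b_j$. We cannot have $a_1\to c_2\to a_3$, since $a_1,C_2,a_3$ would form $O_5$. After reversing all arcs and the order if necessary, we may thus assume that every $c_i$ dominates all earlier $a_j,b_j$.

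Suppose that $c_i$ also dominates the later ones. Then $O_5$ is formed by $c_1,C_2,a_3$ if $c_1\to c_2$, and by $c_3,C_2,a_4$ otherwise. Hence the later $a_j,b_j$ dominate $c_i$. If $c_2\to c_1$, then $c_3,C_2,c_1$ form $O_5$. So $c_1\to c_2$.

In a $b_1a_3$-colouring, $a_2$ and $b_2$ have colour $2$, so $c_2$ has colour $1$. The triangles $b_1c_1c_2$ and $a_1a_3c_2$ force colour $2$ on $c_1$ and $a_1$. Now the triangle $a_1a_2c_1$ is monochromatic, a contradiction.
\end{proof}

\begin{lemma}\label{lem:few}
Let $n$ be sufficiently large and $\nm(D)\leq n\log n$. If $(p_i,q_i,x_i,w_i)$, $i\in[t]$, are kites on $S$ with $p_1<w_1<p_2<w_2<\cdots$, then $t<n^{0.9}$.
\end{lemma}
\begin{proof}
Suppose that $t\geq n^{0.9}$, and let $r$ be a large constant. The sets $K_i=\{p_i,q_i,w_i\}$ are disjoint. Indeed, if $q_i\in S$ then $p_i<q_i<w_i$, and $q_i=q_j\notin S$ is excluded by $(*)$ for $i\neq j$. At most $\nm(D)$ pairs of these sets have a missing adjacency between them. By Tur\'an's theorem, we can keep at least $n^{0.7}$ indices such that the union of the $K_i$ is semi-complete.

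If $r$ of these indices have the same $x_i$, keep only those. Otherwise, keep at least $n^{0.7}/r$ indices with distinct $x_i$. Join $i$ to $j$ if $x_i\in K_j$ or $x_i$ has a non-neighbour in $K_j\cup\{x_j\}$. This graph has $O(n\log n)$ edges, so it has an independent set of size $r$, which we keep.

By Ramsey's theorem, we may further reduce to indices $1,\dots,2r_0$ such that the arcs between $K_i$ and $K_j$ follow the same pattern for all $i<j$. Lemma~\ref{lem:row} now gives the following for $i<j$.
\begin{itemize}
\item We have $q_i\to p_j$. Otherwise apply the lemma to the triangles $w_ip_{i+1}q_i$.
\item We have $p_i\to q_j$. Otherwise apply it to the triangles $p_ip_{i+1}q_{i+1}$ with $i$ odd.
\item We have $q_i\to q_j$. Otherwise apply it to the triangles $q_{i+1}q_ip_{i+1}$ with $i$ odd, in decreasing order of $i$.
\end{itemize}
So each term of $p_1,q_1,p_2,q_2,\dots$ dominates all later terms. If the $x_i$ are distinct, then the triangles $p_iq_ix_i$ contradict Lemma~\ref{lem:row}. If they all equal $x$, then $q_1\to x\to p_2$ and $q_2\to x\to p_3$ contradict $(*)$.
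\end{proof}

The next lemma is the source of the logarithm. Its proof moves a monochromatic cycle from one $uv$-colouring to another. Compatible colourings are found by a random labelling, in the spirit of colour-coding~\cite{AYZ}.

\begin{lemma}\label{lem:kite}
Let $B$ induce a transitive tournament in $D$, and suppose that $|\nn(u)|\leq h$ for all $u\in B$. If $|B|\geq(2h+3)3^{h+3}+2$, then there is a kite on $B$.
\end{lemma}
\begin{proof}
Suppose that there is none. Let $v<v^+$ be the last two vertices of $B$. Then
\begin{equation}\label{eq:mono}
\text{no vertex $y$ satisfies $b\to y\to a$ with $a,b\in B$ and $a<b\leq v$,}
\end{equation}
since $(a,b,y,v^+)$ would be a kite.

For each $u\in B$ with $u<v$, fix a $uv$-colouring $\phi_u$. Recolouring $u$ with $2$ does not give a dicolouring of $D$. Hence some directed path of colour $2$ goes from an out-neighbour of $u$ to an in-neighbour of $u$. Let $P_u$ be a shortest such path, and let $x_u$ be its last vertex. The internal vertices of $P_u$ lie in $\nn(u)$, so $Z_u=\{u\}\cup\nn(u)\cup V(P_u)$ has size at most $h+3$. Define $\sigma_u$ on $Z_u$ to be $2$ on $x_u$, $1$ on the rest of $P_u$, and $0$ elsewhere.

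A uniformly random map $V(D)\to\{0,1,2\}$ extends $\sigma_u$ with probability at least $3^{-h-3}$. So there is a set $F$ of $2h+3$ vertices $u$ whose maps $\sigma_u$ have a common extension. For distinct $u,u'\in F$, this gives:
\begin{itemize}
\item[(a)] $u'$ does not lie on $P_u$, and every vertex of $P_u$ in $\nn(u')$ lies on $P_{u'}$;
\item[(b)] $x_u$ is adjacent to $u'$, and hence $x_u\to u'$ if $u<u'$, by~\eqref{eq:mono}.
\end{itemize}

Let $w$ be the last vertex of $F$. For $u\in F\setminus\{w\}$, let $z_u$ be the first vertex of $P_u$ in $\nn(v)\cup\nn(w)$, if there is one. There are $2h+2$ vertices $u$ and at most $2h+1$ outcomes. So we find $u'<u<w$ in $F$ such that $z_u$ and $z_{u'}$ are equal or both undefined. Write $P_u=y_1\dots y_\ell$ and $y_0=u$. We prove by induction that
\begin{equation}\label{eq:between}
u'\to y_i\to v\qquad\text{for }0\leq i\leq\ell.
\end{equation}

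This is clear for $i=0$, so let $i\geq1$. By induction, $y_0,\dots,y_{i-1}$ have colour $2$ in $\phi_{u'}$. None of $y_1,\dots,y_i$ lies on $P_{u'}$. Otherwise we could go from $u$ along $P_u$ to this vertex, follow $P_{u'}$ to $x_{u'}$, and return to $u$ by (b), using only vertices of colour $2$ in $\phi_{u'}$. By (a) and the choice of $u,u'$, it follows that $y_i$ is adjacent to each of $u'$, $w$, and $v$.

The vertex $w$ has colour $2$ in $\phi_u$, and $x_u\to w$ by (b). So an arc $wy_i$ would close a monochromatic directed cycle in $\phi_u$. Thus $y_i\to w$, and then $y_i\to v$ by~\eqref{eq:mono}. Finally, if $y_i\to u'$, then $(u',y_{i-1},y_i,v)$ is a kite. Hence $u'\to y_i$, which proves~\eqref{eq:between}.

By~\eqref{eq:between}, the directed cycle $y_0y_1\dots y_\ell y_0$ has colour $2$ in $\phi_{u'}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
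Suppose that $\nm(D)\leq\frac1{80}n\log n$, and put $h=\lfloor\frac1{20}\log n\rfloor$. Then $3^h\leq n^{0.08}$, and at least $n/2$ vertices have at most $h$ non-neighbours. Deleting any vertex makes $D$ $2$-dicolourable, so at least $n/5$ of these vertices form an acyclic set. Within it we greedily find a set $S$ of at least $n/(5h+5)$ pairwise adjacent vertices. This set induces a transitive tournament.

For large $n$, the order on $S$ has at least $n^{0.9}$ disjoint intervals of size $(2h+3)3^{h+3}+2$. Each carries a kite by Lemma~\ref{lem:kite}, contradicting Lemma~\ref{lem:few}. Hence $\nm(D)>\frac1{80}n\log n$. By Lemma~\ref{lem:HHP}, $D$ has at most $n$ digons, so $m(D)\leq\binom n2-\nm(D)+n$. The theorem follows.
\end{proof}

\section{Dense dicritical oriented graphs}\label{sec:lower}

This section is devoted to Theorem~\ref{thm:lower}. We build an almost complete acyclic digraph $H$. A further $O(\log n)$ vertices then select an arc of $H$ through binary addresses, and force a monochromatic directed cycle through it.

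\subsection{The acyclic part}

Fix a large integer $\ell$. For $r\in\{0,1,2,3\}$ and $0\leq j\leq\ell$, the intervals of \emph{type} $r$ and \emph{level} $j$ are
\[
[\,r+i2^{j+2},\ r+(i+1)2^{j+2}\,],\qquad 0\leq i<2^{\ell-j}.
\]
The parity of $i$ is the \emph{side} of the interval. The intervals of one type form a complete binary tree under inclusion, whose leaves have length $4$. We count an interval among its own ancestors.

For each interval $I=[a,b]$, create a vertex $s_I$ at \emph{position} $a$ and a vertex $t_I$ at position $b$, both with the level of $I$. At each position $p\in\{0,\dots,2^{\ell+2}+3\}$, create one more vertex of level $0$, called a \emph{pad}. The type of a position, and of the vertices there, is its residue modulo $4$. Let $G_p$ be the sequence of the vertices at position $p$ in this order: the $t_I$ by increasing level, then the pad, then the $s_I$ by decreasing level.

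The \emph{short arcs} of $H$ go
\begin{itemize}
\item[(S1)] from each vertex of $G_p$ to the next vertex of $G_p$;
\item[(S2)] from the last vertex of $G_p$ to the first vertices of $G_{p+1}$, $G_{p+2}$, and $G_{p+3}$;
\item[(S3)] from $s_I$ to $s_{I'}$ and from $t_{I'}$ to $t_I$, whenever $I'$ is a child of $I$.
\end{itemize}
The \emph{long arcs} are all $xy$ with $\pos(y)-\pos(x)>2^{\max(\lev(x),\lev(y))+4}$. All arcs go forward in the sequence $G_0G_1\cdots$, so $H$ is acyclic.

Let $J(x)$ be the interval with centre $\pos(x)$ and radius $2^{\lev(x)+3}$. If $xy$ is long, then $J(x)$ lies strictly to the left of $J(y)$. Both $J(s_I)$ and $J(t_I)$ contain $I$ and its parent.

The order of $H$ is $N=\Theta(2^\ell)$. There are $O(2^{\ell-j})$ vertices of level $j$, and each has $O(2^j)$ vertices of level at most $j$ within distance $2^{j+4}$ of its position. So all but $O(N\ell)$ pairs are joined by a long arc. Call a long arc \emph{inner} if both of its ends have positions in $[4,2^{\ell+2}-1]$. Each $G_p$ has $O(\ell)$ vertices, so there are $\binom N2-O(N\ell)$ inner arcs.

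\subsection{The gates}

Let $c\in[2]$ and $X,Y\subseteq V(H)$. The \emph{gate} $(c,X,Y)$ consists of two new vertices $g^-,g^+$ and the arcs $Y\Ra g^-\to g^+\Ra X$. It is \emph{on} if both vertices have colour $c$, and \emph{off} if they have colours $1$ and $2$ respectively. A gate that is on forbids directed paths of colour $c$ from $X$ to $Y$, including paths with one vertex.

A \emph{configuration} is a tuple $(p,p',r,r')$, where $4\leq p$ and $p+16<p'<2^{\ell+2}$, and where $r\neq r'$ are types different from those of $p$ and $p'$. It determines
\begin{itemize}
\item the integer $d\geq0$ with $2^{d+4}<p'-p\leq2^{d+5}$;
\item the leaf $I$ of type $r$ with $p$ in its interior;
\item the leaf $I'$ of type $r'$ with $p'$ in its interior.
\end{itemize}
Let $X_d(p)$ be the set of vertices whose position $q$ satisfies $q\equiv p\pmod4$ and $\lfloor q/2^{d+2}\rfloor\equiv\lfloor p/2^{d+2}\rfloor\pmod{16}$. If $|q-p'|\leq2$, then these two floors differ by at least $3$ and at most $9$. With the symmetric observation, this gives
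\begin{equation}\label{eq:sep}
X_d(p)\cap G_q=\emptyset\ \text{ if }|q-p'|\leq2,\qquad X_d(p')\cap G_q=\emptyset\ \text{ if }|q-p|\leq2.
\end{equation}

A \emph{layer} is the set of all $s_A$ and $t_A$ with $A$ of a given type, level, and side. The configuration \emph{activates} the following gates:
\begin{itemize}
\item[(G1)] $(2,\{s_R\},\{t_R\})$, for the roots $R$ of types $r$ and $r'$;
\item[(G2)] $(1,W,W)$, for each layer $W$ that contains $s_A$ for an ancestor $A$ of $I$ or $I'$, and for each layer $W$ of level greater than $d$ with the type of $p$ or $p'$;
\item[(G3)] $(1,X_d(p),X_d(p'))$.
\end{itemize}
Add to $H$ every gate that some configuration activates. There are $O(\ell)$ layers, and at most $64$ sets $X_d(p)$ for each $d$. So we add $O(\ell)$ gates.

We now add a \emph{control digraph} on the gate vertices and $O(\ell)$ new vertices, including a vertex $o$. It will have two properties. First, its arcs at gate vertices all lie in digons. Second, a colouring of the gate vertices extends to a $2$-dicolouring of it with $o$ coloured $1$ if and only if, for some configuration, the activated gates are on and all others are off.

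Given $p,p',r,r'$ in binary, a Boolean circuit of size $O(\ell)$ can check that they form a configuration and compute the required colour of every gate vertex. Indeed, it only has to perform a bounded number of subtractions and comparisons, locate the leading digit of $p'-p-1$, and read a bounded number of the resulting bits for each gate. Tseitin's transformation~\cite{Ts} turns these requirements into a formula in conjunctive normal form of length $O(\ell)$.

Represent each variable by a digon on its two literals, with colour $1$ meaning true. The gate vertices are among these literals. Add a digon $o\bar o$. For each clause, add a directed cycle of new vertices, one joined by a digon to each literal of the clause and one joined by a digon to $\bar o$. If $o$ has colour $1$ and no digon is monochromatic, then this cycle is monochromatic exactly when the clause is false. This gives the control digraph. Let $D$ be the union of $H$, the gates, and the control digraph.

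\begin{lemma}\label{lem:notcol}
$D$ has no $2$-dicolouring.
\end{lemma}
\begin{proof}
Take a $2$-dicolouring in which $o$ has colour $1$, and a corresponding configuration. By (G2), the vertices $s_A,t_A$ have colour $2$ for all ancestors $A$ of $I$. Together with $G_p$, they form a directed path from $s_R$ to $t_R$, where $R$ is the root of type $r$. By (G1), some $u\in G_p$ has colour $1$. Similarly, some $v\in G_{p'}$ has colour $1$. Both have level at most $d$ by (G2), so $uv$ is a long arc. This contradicts (G3).
\end{proof}

\begin{lemma}\label{lem:inner}
For every inner arc $uv$, the digraph $D\setminus uv$ has a $2$-dicolouring.
\end{lemma}
\begin{proof}
Choose a configuration with $p=\pos(u)$ and $p'=\pos(v)$, and colour the control digraph accordingly. Note that $u$ and $v$ have level at most $d$. In $H$, give colour $1$ to
\begin{itemize}
\item $u$ and $v$;
\item the pads at the interior positions of $I$ and $I'$ other than $p$ and $p'$;
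\item $s_A$ and $t_A$, for each sibling $A$ of an ancestor of $I$ or $I'$.
\end{itemize}
Give colour $2$ to the rest of $H$. No layer in (G2) has a vertex of colour $1$. Hence a monochromatic directed cycle must pass through gates, and only through those in (G1) or (G3).

\emph{Colour $1$.} By~\eqref{eq:sep}, the only vertex of colour $1$ in $X_d(p)$ is $u$, and the only one in $X_d(p')$ is $v$. So we must exclude a directed path $uy\dots y'v$ of colour $1$ in $H$, where possibly $y=y'$.

An arc (S1) or (S3) from $u$ ends at a vertex of the same type at distance at most $2^{d+2}$. An arc (S2) from $u$ ends at $t_A$, where $A$ is a leaf with $p$ in its interior. All these vertices have colour $2$, so $uy$ is long and $p\notin J(y)$. For every vertex $x$ of colour $1$ in $H$, the interval $J(x)$ contains $p$ or $p'$. Thus $p'\in J(y)$, and so $\pos(y)>(p+p')/2$. Symmetrically, $\pos(y')<(p+p')/2$. This is impossible, as positions do not decrease along a path.

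\emph{Colour $2$.} A cycle through one or both gates in (G1) contains a path $Q$ of $H$ from $s_R$ to $t_{R'}$, where $R$ and $R'$ are the roots above leaves $A$ and $B$ with $(A,B)\in\{(I,I),(I',I'),(I',I)\}$. Consider the longest initial segment of $Q$ made of vertices $s_{A^*}$, with $A^*$ an ancestor of $A$. Consider also the longest final segment made of vertices $t_{B^*}$, with $B^*$ an ancestor of $B$. Since $A=B$ or $A$ lies to the right of $B$, no arc goes from the former segment to the latter. Let $y$ and $y'$ be the first and last vertices of $Q$ between them.

The vertices of the siblings have colour $1$. So either $Q$ reaches $y$ by a long arc, in which case $\pos(y)>\max A$, or $y$ is the first vertex of some $G_q$ with $q$ interior to $A$. Similarly, either $\pos(y')<\min B$, or $y'$ is the last vertex of some $G_q$ with $q$ interior to $B$. As $\pos(y)\leq\pos(y')$, we get $A=B$, and the second alternative holds both times. Among the three interior positions of $A$, all arcs are of kind (S1) or (S2). Therefore $Q$ contains a whole sequence $G_q$ with $q$ interior to $A$. But each of these has a vertex of colour $1$, a contradiction.
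\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Replace each of the $O(\ell)$ digons $xy$ of $D$ by the arc $xy$ and a new triangle $C$ with $y\Ra C\Ra x$. In a $2$-dicolouring, $C$ uses both colours, so $x$ and $y$ still get different colours. Conversely, if they do and $C$ uses both colours, then no monochromatic directed cycle meets $C$. So Lemmas~\ref{lem:notcol} and~\ref{lem:inner} hold for the resulting oriented graph.

A minimal subdigraph of it with no $2$-dicolouring is $3$-dicritical and contains every inner arc. It thus has at least $\binom N2-O(N\ell)$ arcs, and its order $n$ satisfies $N/2\leq n\leq N+O(\ell)$. As $\ell=O(\log n)$, this proves the case $k=3$. Corollary~\ref{cor:lift} gives all larger $k$.
\end{proof}

\section{Infinitely many dicritical tournaments}\label{sec:infinite}

We prove Theorem~\ref{thm:infinite} in two steps. We first show that lists can be removed at the price of a few extra colours. We then construct arbitrarily large list-critical tournaments with a bounded number of colours.

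We repeatedly use the following fact. A $k$-dicritical digraph can be dicoloured from any palette of $k$ colours so that a prescribed vertex is the only one with a prescribed colour.

\subsection{Removing the lists}

\begin{lemma}\label{lem:remove}
Let $T$ be an $\mathcal L$-critical tournament, where $\mathcal L$ has $K$ colours. Then $T$ is contained in a $k$-dicritical tournament for some $k\leq4K+1$.
\end{lemma}
\begin{proof}
It suffices to reduce the number of restricted colours by one while adding at most three colours. Say that colour $1$ is restricted. If $L_1=\emptyset$, we discard this colour. Otherwise, let $W=\Delta(\rho,T,B)$ and $\mathcal L'$ be given by Lemma~\ref{lem:cone}. Put $\kappa=K+1$, $R=L_1\cup V(B)$, and $P=V(W)\setminus R$.

Take five new tournaments, called \emph{parts}: three triangles $X,Z,X'$, a $\kappa$-dicritical tournament $S$, and a $(\kappa+1)$-dicritical tournament $Y$. Let $C=\Delta(X,Z,X')$. Form $T'$ from $W$ and $\Delta(S,Y,C)$ by adding the arcs
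\[
S\Ra W\Ra Y,\qquad R\Ra X\cup X'\Ra P,\qquad P\Ra Z\Ra R.
\]
Add two free colours $f,f'$, make colour $1$ free, and keep the free colours free. Add $V(S)\cup V(Y)$ to the list of every other colour. We show that $T'$ is critical for this list system.

\smallskip
\emph{$T'$ cannot be dicoloured.} Suppose it is. Each of the $\kappa+2$ colours appears on at most two of $S,Y,C$, and these need $\kappa$, $\kappa+1$, and $3$ colours respectively. So every colour appears on exactly two of them, and $C$ has exactly three colours. By the same count, each pair among $X,Z,X'$ shares one of these three. Only free colours are allowed on $C$. After permuting free colours, we may assume that $f$ appears on $X,Z$, that $f'$ appears on $Z,X'$, and that $1$ appears on $X,X'$.

A colour on $S$ is absent from $R$ if it appears on $X\cup X'$, and absent from $P$ if it appears on $Z$. For a colour on $Y$, the same holds with $P$ and $R$ exchanged. Hence $f$ and $f'$ are absent from $W$. So $B$ uses all colours in $[\kappa]$, and in particular colour $1$ appears on $R$. It is therefore on $Y$ rather than $S$, and so it is absent from $P$. Thus $W$ is $\mathcal L'$-dicoloured, a contradiction.

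\smallskip
\emph{$T'\setminus e$ can be dicoloured for every arc $e$.} Unless stated otherwise, we use the palettes
\[
X:\{1,f\},\quad Z:\{f,f'\},\quad X':\{1,f'\},\quad S:\{2,\dots,\kappa\},\quad Y:[\kappa],
\]
and we add one of $f,f'$ to the palette of $S$ and the other to that of $Y$. These palettes extend any $\mathcal L'$-dicolouring of a subdigraph of $W$. Indeed, colour $1$ follows the transitive order $R,Y,X',X$, and colours $2,\dots,\kappa$ follow $S,W,Y$. Each of $f,f'$ follows an order in the first column of the table below. This settles the arcs inside $W$.

Next, take $u\in V(W)$ and an $\mathcal L'$-dicolouring of $W-u$. Give $f$ or $f'$ to $u$, and use this colour on a single prescribed vertex in each of its three parts. Its class has four vertices, and it becomes acyclic when any one of the following arcs is deleted.
\[
\begin{array}{c|c|c}
\text{parts}&u\in P&u\in R\\\hline
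Y,X,Z&uY,\ YX,\ Xu&Zu\\
Y,Z,X'&X'u&uY,\ YZ,\ Zu\\
X,Z,S&uZ,\ ZS,\ Su&uX\\
Z,X',S&uZ&uX',\ X'S,\ Su
\end{array}
\]
This settles all arcs between $W$ and the parts, and the arcs of kinds $YX$, $YZ$, $ZS$, and $X'S$. It also settles an arc $e$ inside a part $M$. For this, take a colouring from the table with a listed arc at $M$, and recolour $M\setminus e$ from its palette without the colour of $u$. Four cases remain.
\begin{itemize}
\item \emph{$e$ goes from $S$ to $Y$.} Add $f$ to the palettes of both $S$ and $Y$, and use it there only on the ends of $e$. Give $f'$ to some $u\in R$, and $\mathcal L'$-dicolour $W-u$. Then $f$ follows the order $Y,X,Z,S$, and $f'$ follows $Z,u,X'$.

\item \emph{$e$ joins two of $X,Z,X'$.} Give $X'$ the palette $\{1,f\}$. Use $f$ on $Y$ and, within $C$, only on a triangle containing $e$. Give $f'$ to some $u\in R$, and $\mathcal L'$-dicolour $W-u$. Then $f'$ follows $Z,S,u$.

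\item \emph{$e$ goes from $X$ to $S$.} Take $x\in L_1$. We $\mathcal L$-dicolour $T-x$, give $\kappa$ to $x$, use $[\kappa]$ on $B$, and give $f$ to $\rho$. Give $X$ the palette $\{1,\kappa\}$, and use $\kappa$ in $X$ and $S$ only on the ends of $e$. Put $f$ on $Y$ and $f'$ on $S$. Then $\kappa$ follows $S,x,B,Y,X$, and $f$ follows $\rho,Y,Z$.

\item \emph{$e$ goes from $Y$ to $X'$.} Take $x\in V(T)\setminus L_1$ and $y\in V(B)$. We $\mathcal L$-dicolour $T-x$, use $[K]$ on $B-y$, give $\kappa$ to $\rho$ and $x$, and give $f'$ to $y$. Give $X'$ the palette $\{1,\kappa\}$, and use $\kappa$ in $Y$ and $X'$ only on the ends of $e$. Put $f$ on $Y$ and $f'$ on $S$. Then $\kappa$ follows $X',S,\rho,x,Y$, and $f'$ follows $Z,S,y$.
\end{itemize}
In each case, the other colours follow their usual orders. So all colour classes are acyclic in $T'\setminus e$.
\end{proof}

Our list-critical tournaments come from a counting obstruction. For a set $L$ of vertices, let $\alpha(L)$ be the maximum size of an acyclic subset of $L$, and let $\one_L$ be the indicator function of $L$.

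\begin{lemma}\label{lem:weights}
Let $T$ be a tournament on at least two vertices with positive integer vertex weights $w$, and let $L_1,\dots,L_K\subseteq V(T)$. Suppose that
\begin{itemize}
\item[(i)] $\sum_vw(v)>\sum_i\alpha(L_i)$;
\item[(ii)] for every arc $e$, there are sets $X_i\subseteq L_i$ with $\sum_i\one_{X_i}=w$, such that one of them is acyclic in $T\setminus e$ and all others are acyclic in $T$.
\end{itemize}
Then $T$ is contained in a tournament that is critical for a list system with $K$ colours.
\end{lemma}
\begin{proof}
Replace each vertex $v$ by a $w(v)$-dicritical tournament $H_v$, with $H_u\Ra H_v$ whenever $u\to v$. Allow colour $i$ on $H_v$ when $v\in L_i$. In a dicolouring from these lists, the vertices $v$ such that $i$ appears on $H_v$ form an acyclic subset of $L_i$. Each $v$ lies in at least $w(v)$ of these sets, contradicting (i).

Now take the sets from (ii) for $e=uv$, and say that $X_1$ is the exceptional one. By (i), $X_1$ is not acyclic in $T$, so it contains $u$ and $v$. Dicolour each $H_z$ from the palette $\{i:z\in X_i\}$. If we delete an arc between $H_u$ and $H_v$, then we use colour $1$ in $H_u$ and $H_v$ only on its ends. If we delete an arc inside $H_u$ or $H_v$, then we omit colour $1$ from that tournament. In both cases we obtain a dicolouring. Every arc arises in one of these ways for some $e$.
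\end{proof}

\subsection{The construction}

Let $M$ be a set of $\mu=10^{14}$ \emph{tracks}. Each pair of distinct tracks $a,b$ receives one of eight \emph{relations}. A relation consists of an orientation, $a\to b$ or $b\to a$, and a set of \emph{offsets}
\[
E(a,b)\in\bigl\{\emptyset,\{0\},\{0,1\},\{-1,0\}\bigr\},\qquad E(b,a)=-E(a,b).
\]
We choose them with the following \emph{extension property}: given at most $12$ tracks, some other track has any prescribed relations to them. As in Erd\H os's argument~\cite{Er}, a uniformly random choice works, because it fails with probability at most $(8\mu)^{12}(1-8^{-12})^{\mu-12}<1$.

For $n\geq17$, let $T$ be the following tournament on the vertices $a_i$, where $a\in M$ and $i\in[n]$. Within a track, $a_i\to a_j$ for $i<j$. If $a\to b$, then $a_i\to b_j$, except when $j-i\in E(a,b)$. In that case $b_j\to a_i$, and we call this arc a \emph{link}. We identify a track with its set of $n$ vertices. The set $V_i=\{a_i:a\in M\}$ is the $i$-th \emph{column}.

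We need one observation.
\begin{itemize}
\item[$(**)$] If $\delta\in E(a,b)$, then an acyclic set contains both $a_i$ and $b_{i+\delta}$ for at most two values of $i$.
\end{itemize}
Indeed, we may assume $a\to b$, and then $a_ia_jb_{i+\delta}$ is a triangle whenever $j\geq i+2$.

A \emph{test} consists of a set $L\subseteq V(T)$, a non-empty set of arcs that it \emph{covers}, and a \emph{witness} $N_e\subseteq L$ for each covered arc $e$, such that
\begin{itemize}
\item[(W1)] $N_e$ is acyclic in $T\setminus e$, and $|N_e|>\alpha(L)$;
\item[(W2)] any two witnesses $N,N'$ satisfy $\sum_i\bigl||N\cap V_i|-|N'\cap V_i|\bigr|\leq2$.
\end{itemize}
Removing an end of $e$ from $N_e$ leaves an acyclic set, so $|N_e|=\alpha(L)+1$.

We cover all arcs of $T$ by a bounded number of tests, of three kinds. The auxiliary tracks of each test are found one at a time by the extension property. All unspecified offset sets involving an auxiliary track are empty.

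\paragraph{Link tests.}
Let $a\to b$ and $\delta\in E(a,b)$, and fix a parity. This test covers the links $b_{i+\delta}a_i$ with $i$ of that parity. Let $A\subseteq a$ and $B\subseteq b$ be the sets of their ends. There are no other links between $A$ and $B$. Choose a track $g$ with $a\to g\to b$, and put $L=A\cup g\cup B$.

An acyclic subset of $L$ that meets $g$ contains at most one end of each covered link. One that misses $g$ has size at most $|A|+2$, by $(**)$. So $\alpha(L)\leq|A|+n$. Equality is attained by the \emph{standard sets}, which consist of $g$ and one end of each covered link. The witness for $b_{i+\delta}a_i$ is $A\cup g\cup\{b_{i+\delta}\}$, and (W1) and (W2) hold.

\paragraph{Track tests.}
This test covers all arcs within a given track $a$. Choose tracks $s,g,x$ such that $s,g,a,x$ is a transitive order, with $E(s,a)=E(a,x)=\{0\}$ and $E(x,s)=\{0,1\}$. Let $L=(s\cup g\cup a\cup x)\setminus\{x_n\}$.

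We claim that every acyclic $U\subseteq L$ has size at most $2n$. If $U$ misses $g$, then $|U|\leq n+6$ by $(**)$. So assume that $U$ meets $g$. Then $U$ contains no link with an end in $s$. Hence $U\setminus g$ has at most one vertex in each column, except that it may contain both $a_i$ and $x_i$. In that case it contains no $a_j$ with $j>i$, because $a_ia_jx_i$ is a triangle. So this happens for at most one $i$. For such an $i$, let $j>i$ be minimal with $x_j\notin U$. Then $s_j\notin U$, as it is linked to $x_{j-1}$, and so $U\setminus g$ misses column $j$. In all cases $|U\setminus g|\leq n$, which proves the claim.

For $i<j$, the witness for $a_ia_j$ consists of
\[
s_{j+1},\dots,s_n,\quad g_1,\dots,g_n,\quad a_1,\dots,a_{i-1},\quad a_j,\ x_i,\ a_i,\quad x_{i+1},\dots,x_{j-1}.
\]
In this order, the only backward arc is $a_ia_j$. The witness has three vertices in column $i$ and two in every other column. So (W1) and (W2) hold.

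\paragraph{Cross tests.}
Let $(a,b)$ be an ordered pair of distinct tracks, and let $\sigma\in\{0,1,2\}$ be the least non-negative integer outside $E(a,b)$. This test covers the arcs between $a_i$ and $b_j$ with $j\geq i+\sigma$. None of them is a link. The tests for $(a,b)$ and $(b,a)$ together cover all arcs between $a$ and $b$ other than links.

Put $t=\sigma+1$. Choose a track $z$ forming a triangle with $a$ and $b$. Then choose tracks $g,p^0,\dots,p^t,g',q^0,\dots,q^t$, in this transitive order and all dominated by $a,b,z$, with
\begin{align*}
&E(a,p^0)=E(a,q^0)=E(b,p^t)=E(b,q^t)=\{0\},\\
&E(p^0,q^0)=E(p^t,q^t)=\{0,1\},\\
&E(p^l,q^l)=\{0\}\ \ (0<l<t),\qquad E(p^l,q^{l+1})=\{0,1\}\ \ (0\leq l<t).
\end{align*}
At most $13$ tracks are involved. Let $L$ be their union, without the vertices $q^l_1$ and $p^l_n$ for $0\leq l\leq t$. Partition $L$ into $(t+4)n$ \emph{blocks}: the single vertices of $z$, $g$, and $g'$, and the intersections with $L$ of the sets
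\[
\{p^0_i,q^0_i,a_i\},\qquad\{p^l_i,q^l_i\}\ \ (0<l<t),\qquad\{p^t_i,q^t_i,b_i\}.
\]

We claim that $\alpha(L)<(t+4)n$. Suppose that $U\subseteq L$ is acyclic and $|U|\geq(t+4)n$. If $U$ misses one of $z,g,g'$, then $(**)$ gives $|U|\leq(t+3)n+16$, a contradiction. So $U$ meets all three. Each link specified above forms a triangle with every vertex of $g$ or with every vertex of $g'$. Hence $U$ contains none of these links, and so it has exactly one vertex in each block.

Let $i$ be minimal with $p^0_i\notin U$. Then $q^0_i\notin U$, so $a_i\in U$. Let $j$ be maximal with $q^t_j\notin U$. Then $p^t_j\notin U$, so $b_j\in U$. Suppose that $l<t$ and $p^l_1,\dots,p^l_{i+l-1}\in U$, as is the case for $l=0$. Then $i+l\leq n$ and $q^{l+1}_1,\dots,q^{l+1}_{i+l}\notin U$. If $l+1<t$, it follows that $p^{l+1}_1,\dots,p^{l+1}_{i+l}\in U$. By induction we obtain $q^t_{i+\sigma}\notin U$, so $j\geq i+\sigma$. Now $a_i$, $b_j$, and a vertex of $z$ form a triangle in $U$. This contradiction proves the claim.

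For $j\geq i+\sigma$, the witness for the arc between $a_i$ and $b_j$ consists of $a_i$, $b_j$, the tracks $z,g,g'$, and
\begin{itemize}
\item the vertices of $p^0$ before column $i$ and those of $q^0$ after it;
\item for $0<l<t$, the vertices of $p^l$ before column $i+l$ and those of $q^l$ from that column on;
\item the vertices of $p^t$ before column $j$ and those of $q^t$ after it.
\end{itemize}
This set contains no link. So its directed cycles lie in $\{a_i,b_j\}\cup z$, and they all use the arc between $a_i$ and $b_j$. It has $t+4$ vertices in every column, so (W1) and (W2) hold.

\medskip
It remains to combine the tests. The link tests will let us shift weight along links, and thereby complete any witness to a cover as in Lemma~\ref{lem:weights}.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
We have covered all arcs of $T$ by at most $3\mu^2$ tests, of which at most $2\mu^2$ are link tests.

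For each test $L$, create a \emph{main colour} with list $L$. Its \emph{reference set} $S_L$ is a fixed witness with an end of its arc removed. For each link test $L=A\cup g\cup B$, create $2(\mu+5)$ further colours with list $L$. Half of them have reference set $A\cup g$, and half have reference set $g\cup B$. The total number of colours is $K\leq5\mu^3$. Each reference set is a maximum acyclic subset of its list.

Fix a vertex $o$. Let $w$ be $\one_{\{o\}}$ plus the sum of the indicator functions of all $K$ reference sets. Every vertex is an end of a link, so $w$ is positive. Condition (i) of Lemma~\ref{lem:weights} holds by construction.

To verify (ii), let $e$ be an arc, and let $N$ be its witness in a test $L$. Replace $S_L$ by $N$. We must modify the other sets so that their sum changes by
\[
f=\one_{S_L}+\one_{\{o\}}-\one_N.
\]
The values of $f$ sum to zero. By (W2), the absolute values of its column sums add up to at most $4$. Within any one column, the values of $|f|$ add up to at most $\mu+1$.

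By the extension property, the links inside each column form a connected graph, and some link joins any two consecutive columns. Let $F$ be a tree consisting of a spanning tree of links in each column and one link between each two consecutive columns. We can write
\[
f=\sum_{uv\in E(F)}\lambda_{uv}\bigl(\one_{\{u\}}-\one_{\{v\}}\bigr),
\]
where $\lambda_{uv}$ is the sum of $f$ over the component of $F\setminus uv$ containing $u$. We name the ends so that $\lambda_{uv}\geq0$. This component consists of whole columns and part of one column, so $\lambda_{uv}\leq\mu+5$.

For each $uv\in E(F)$, consider the link test covering it. Exactly $\mu+5$ of its further colours have $v$ in their reference set. Replace $v$ by $u$ in $\lambda_{uv}$ of these sets. The links covered by one test are disjoint, so the replacements do not interfere, and the sets remain standard and thus acyclic. Their sum changes by $f$, which proves (ii).

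By Lemmas~\ref{lem:weights} and~\ref{lem:remove}, $T$ is contained in a $k'$-dicritical tournament for some $k'\leq20\mu^3+1<10^{44}$. By Corollary~\ref{cor:lift}, it is contained in a $k$-dicritical tournament for every $k\geq10^{44}$. Since $T$ has $\mu n$ vertices and $n$ is arbitrary, the theorem follows.
\end{proof}

\section{Conclusion}\label{sec:conc}

The densest $3$-dicritical digraphs fall short of a tournament by $\Theta(n\log n)$ arcs, while for large $k$ there are arbitrarily large $k$-dicritical tournaments. By Corollary~\ref{cor:lift}, there is a single threshold $k^*$ such that the $k$-dicritical tournaments are infinite in number exactly when $k\geq k^*$. We only know that $4\leq k^*\leq10^{44}$. The upper bound can be lowered by more careful counting, but our method spends colours on every pair of tracks and cannot approach the lower bound.

\begin{problem}
Determine $k^*$. In particular, are there infinitely many $4$-dicritical tournaments, or at least infinitely many $4$-dicritical semi-complete digraphs?
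\end{problem}

\end{document}
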